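# The Capacity Region of the Multiuser MIMO Downlink with Dense D2D Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of a multiuser MIMO downlink in which each destination is served by a cluster of relaying users that share a rate-limited device-to-device (D2D) channel. The result holds in the limit of many users per cluster, for any number of antennas and clusters, any channel geometry, and any D2D rates. Codes and relay operations are unrestricted. The region is an explicit transform of the dirty-paper regions of non-cooperative downlinks with reduced noise. At high D2D rates, Gaussian compress-and-forward falls short of capacity by at least $\log_2 e\approx1.44$ bits per transmit antenna. When the relaying users also have messages of their own, the same region is optimal up to a gap that vanishes at high D2D rates. At low rates a different effect appears: among identical users, a D2D channel of rate $C$ raises the sum capacity by at least a constant times $C^{2/3}$. One D2D bit can therefore be worth arbitrarily many downlink bits.

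## I. Introduction

Users at the edge of a cell have weak channels, but they are often surrounded by devices that hear the same base station. If these devices pool their receptions over an unlicensed band, the cluster acts as a multi-antenna receiver, and the base station can serve several clusters at once. Karakus and Diggavi [1] proposed this architecture. They showed that compress-and-forward is within 2 bits of capacity for one destination and one relay, and that relay selection makes the SNR of the weakest user grow with the cluster size.

The question behind these results is how much such cooperation can deliver at best. Which rates can a base station send simultaneously to several dense clusters, given the D2D bandwidth of each? We answer this exactly.

The optimal strategy uses multiuser diversity in the *noise*. The base station sends many thin dirty-paper layers, each too fast for a typical user to decode. In a dense cluster, some user's noise happens to point toward the transmitted codeword of a layer. That user can tell that it has decoded correctly. It forwards the layer, and the others remain silent.

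Our contributions are as follows.

- We find the full capacity region of the multi-cluster downlink in the dense limit (Theorem 1). The converse holds for every finite cluster size and every interactive D2D protocol.
- We find the high-rate asymptote for one cluster and show that Gaussian compress-and-forward cannot reach it with any number of relays (Corollary 1).
- We show that direct links and private messages for all users change the region by a vanishing amount at high D2D rates (Theorem 2).
- We show that with direct links, the sum capacity has infinite slope at zero D2D rate (Theorem 3).

**Related work:** Earlier results fall into three groups: (i) cooperative broadcast; (ii) distributed reception; and (iii) the tools used here.

Without cooperation, dirty-paper coding achieves the capacity region of the MIMO downlink [2]–[4]. With cooperating receivers, exact results cover special cases such as physically degraded channels [5]; see [6] for recent two-user bounds. For general broadcast relay networks, capacity is known within a gap that grows with the number of nodes [7], [8]. These approximations give no information in the dense limit.

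For one destination with several relays, capacity is known for Gaussian codebooks and relays that cannot decode [9], and within a gap logarithmic in the number of relays otherwise [10]. The best converses for two unrestricted relays do not meet the known inner bounds [11], [12].

Our converse builds on Liu and Özgür [13], who bounded the information in one relay's message through a less noisy auxiliary observation. We extend their inequality to interactive clusters using a coupling in the style of Bai, Wu and Özgür [14], and combine it with channel enhancement [2]. Our scheme draws on dirty-paper coding [15], erasure decoding [16], opportunistic relay selection [17], and the Poisson functional representation [18]. Reporting the index of an extreme sample appears in distributed estimation [19]. Theorem 3 uses the delivery scheme of D2D coded caching [20]. Infinite slopes are known for encoder cooperation in multiple-access channels [21].

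**Paper outline:** Section II gives the model. Section III presents the capacity region and the cooperation strategy. Section IV treats direct links. Detailed proofs are in the appendices.

## II. Model and Overview of the Architecture

### A. Overview of the Architecture

A base station with $M$ antennas serves $K$ clusters. Cluster $k$ contains a destination and $n$ single-antenna helpers. Over $N$ channel uses, the base station sends $X\in\mathbb C^{M\times N}$ with $\|X\|^2\le NP$. Helper $i$ of cluster $k$ observes
$$Y_{k,i}=h_{k,i}^*X+Z_{k,i},$$
where all noise entries are independent $\mathcal{CN}(0,1)$. The channel vectors are fixed and known to everyone. Until Section IV, the destinations have no direct link from the base station. Logarithms are natural.

The geometry of cluster $k$ is a nonempty compact set $\mathcal H_k\subset\mathbb C^M$, $\mathcal H_k\ne\{0\}$. We assume that every $h_{k,i}$ lies in $\mathcal H_k$, and that every neighborhood of a point of $\mathcal H_k$ contains $h_{k,i}$ for infinitely many $i$. This holds almost surely for i.i.d. vectors with support $\mathcal H_k$.

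### B. D2D Link Model

The users of cluster $k$ share one channel of rate $C_k>0$. One user transmits at a time, as in a clique of the conflict graph of [1], and the whole cluster hears it. Different clusters do not hear each other.

After the downlink block, cluster $k$ runs a protocol of $\lfloor NC_k/\log2\rfloor$ steps. In each step, the earlier bits determine a helper. That helper broadcasts one bit, computed from its observation and the earlier bits. The resulting transcript is $T_k$.

### C. Problem Formulation

The base station encodes independent uniform messages $W_1,\dots,W_K$, and destination $k$ decodes $W_k$ from $T_k$. Let $\mathcal C_n(C)$ be the capacity region under vanishing average error probability, where $C=(C_1,\dots,C_K)$. We seek $\mathcal C_\infty(C)$, the closure of $\bigcup_n\mathcal C_n(C)$. By time sharing, $\{(R,C):R\in\mathcal C_\infty(C)\}$ is convex.

We often use *outer coding*. Take any code of length $N$, reliable or not, and let $O_k$ be what the receiver of $W_k$ observes. Using its messages as the letters of independent random codes achieves all the rates $I(W_k;O_k)/N$ simultaneously. By Fano's inequality, an independent part of $W_k$ with $L$ values and error probability $p$ contributes at least $(1-p)\log L-\log2$ to this mutual information.

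## III. Downlink Physical Layer: Capacity Region

### A. The Non-Cooperative Benchmark

We use the following consequence of the MIMO broadcast capacity theorem [2] and uplink–downlink duality [3], [4].

**Fact 1.** *Consider the broadcast channel $y_l=H_lx+z_l$, $l=1,\dots,L$, with identity noise covariances and total power $P$. For $\nu_1\ge\dots\ge\nu_L\ge\nu_{L+1}=0$, the maximum of $\sum_l\nu_lR_l$ over the capacity region is*
$$\max_{Q_l\succeq0,\ \sum_l\operatorname{tr}Q_l\le P}\ \sum_l(\nu_l-\nu_{l+1})\log\det\Big(I+\sum_{i\le l}H_i^*Q_iH_i\Big).$$
*If every $H_l=g_l^*$ is a row vector, then for some ordering of the receivers and some beams with $\sum_l\|b_l\|^2\le P$, this maximum is attained by the rates*
$$R_l=\log\Big(1+\frac{|g_l^*b_l|^2}{1+\sum_{i>l}|g_l^*b_i|^2}\Big).$$

For $\theta\in(0,1]^K$, consider a downlink *without* cooperation. Its receivers are finitely many vectors from each $\mathcal H_k$, each with its own message, and those of cluster $k$ have noise variance $\theta_k$. Let $\mathcal D(\theta)$ be the closure of the set of achievable vectors of cluster sum rates, over all such finite choices.

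Put $\mathcal A_k=\operatorname{conv}\{hh^*:h\in\mathcal H_k\}$, and label the clusters so that $\nu_1\ge\dots\ge\nu_K\ge\nu_{K+1}=0$. By Fact 1, the support function of $\mathcal D(\theta)$ is
$$G_\theta(\nu)=\max\sum_k(\nu_k-\nu_{k+1})\log\det(I+S_1+\dots+S_k).\tag{1}$$
The maximum is over the compact convex set of tuples $S_k=P_kA_k/\theta_k$ with $A_k\in\mathcal A_k$, $P_k\ge0$ and $\sum_kP_k\le P$.

### B. Main Result

Define
$$\mathcal R(C)=\bigcap_{\theta\in(0,1]^K}\Big\{R\ge0:\ R_k\le\theta_kC_k+(1-\theta_k)R'_k\ \text{ for all }k,\text{ for some }R'\in\mathcal D(\theta)\Big\}.$$

**Theorem 1.** *$\mathcal C_\infty(C)=\mathcal R(C)$. For every $\mu\ge0$,*
$$\max_{R\in\mathcal C_\infty(C)}\ \mu\cdot R=\inf_{\theta\in(0,1]^K}\Big[\sum_k\mu_k\theta_kC_k+G_\theta(\nu)\Big],\qquad \nu_k=\mu_k(1-\theta_k).\tag{2}$$

*Remark 1.* The parameter $\theta_k$ is both the price of a D2D bit in cluster $k$ and the effective noise variance of its helpers. Setting $\theta_k=1$ gives the cut-set bound $R_k\le C_k$.

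### C. Cooperation Strategy

The base station sends $X=\sum_jb_jx_j$, where the row vectors $x_j$ have unit power and $\sum_j\|b_j\|^2<P$. Layer $j$ has a cluster $k_j$, a target channel $g_j\in\mathcal H_{k_j}$ with $\beta_j:=g_j^*b_j>0$, and parameters $\alpha_j\ge0$ and $\delta_j>0$. At $g_j$, the earlier and later layers have powers
$$\sigma_j^2=\sum_{i<j}|g_j^*b_i|^2,\qquad p_j=\sum_{i>j}|g_j^*b_i|^2 .$$
The dirty-paper codeword is $u_j=x_j+\alpha_js_j$, where $s_j=\sum_{i<j}(g_j^*b_i)x_i$. Define
$$v_j=1+\alpha_j^2\sigma_j^2,\qquad a_j=\frac{\beta_j+\alpha_j\sigma_j^2}{\sqrt{v_j}},\qquad \tau_j=1+p_j+\sigma_j^2+\beta_j^2-a_j^2 .$$
Here $v_j$ is the power of $u_j$. The observation at $g_j$ has amplitude $a_j$ along $u_j$, and power $\tau_j\ge1$ orthogonal to it. The rate of the layer is
$$r_j=\log\Big(1+\frac{(a_j+\delta_j)^2}{\tau_j}\Big)-\log v_j-\delta_j^2.\tag{3}$$
The first term is the codebook rate that a helper can resolve if its noise is shifted by $\delta_j$ toward $u_j$. The second is the cost of binning. The third controls false alarms in a pool large enough to contain such a helper.

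**Lemma 1.** *Suppose that all $r_j>0$. For every sufficiently small $\epsilon>0$ there is $\eta>0$ with the following property. Assign to layer $j$ a pool of $n_j=\lceil e^{N(\delta_j^2+\epsilon)}\rceil$ helpers whose channels are within $\eta$ of $g_j$. There are codes with $\lceil e^{N(r_j-4\epsilon)}\rceil$ messages in layer $j$, in which each helper outputs a message or an erasure. With probability tending to one as $N\to\infty$, every pool has a helper that does not erase, and every unerased output is correct.*

The first helper in a pool that does not erase is its *winner*. Identifying the winner costs D2D rate $\delta_j^2$, and forwarding the layer costs $r_j$. Making the layers thin and tuning $\alpha_j,\delta_j$ gives the following.

**Lemma 2.** *Fix $\mu\ge0$, $\theta\in(0,1]^K$ and $\eta>0$, and let $\nu_k=\mu_k(1-\theta_k)$. There are $C'\ge0$ and $R\in\mathcal C_\infty(C')$, with $C'_k=0$ whenever $\nu_k=0$, such that*
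$$\sum_k\mu_k(R_k-\theta_kC'_k)\ge G_\theta(\nu)-\eta .$$

The proofs are in Appendices A and B.

### D. Proof of Theorem 1

The converse needs two more lemmas, proved in Appendices C and D. The first replaces a cooperating cluster by one multi-antenna receiver. For $\Sigma\succ0$, write $V=X+\Sigma^{1/2}Z$, where $Z$ is fresh standard Gaussian noise.

**Lemma 3.** *Consider one cluster with transcript $T$, and suppose that $h_i^*\Sigma h_i\le\theta<1$ for all its helpers. One can generate $\tilde Y=(\tilde Y_1,\dots,\tilde Y_n)$ from $(X,T,V)$ so that $T$ is a function of $\tilde Y$, each $(X,T,\tilde Y_i)$ has the law of $(X,T,Y_i)$, and*
$$I(X;\tilde Y\mid V)\le\frac{\theta}{1-\theta}H(T\mid X).$$

The second chooses these receivers for all clusters at once.

**Lemma 4.** *Fix $\theta\in(0,1]^K$ and $\nu\ge0$. For the clusters with $\nu_k>0$ there are $\Sigma_k\succ0$ with $h^*\Sigma_kh\le\theta_k$ on $\mathcal H_k$, such that the corresponding outputs $V_k$ satisfy, for every code,*
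$$\sum_{k:\nu_k>0}\nu_kI(W_k;V_k)\le NG_\theta(\nu).$$

*Converse.* Fix $n$, $\mu$ and $\theta$, and take a reliable sequence of codes. If $\nu_k=0$, then $R_k\le C_k$ gives $\mu_kR_k\le\mu_k\theta_kC_k$. For every other cluster, take $V_k$ from Lemma 4. Fano's inequality and Lemma 3 give
$$NR_k\le I(W_k;V_k)+\frac{\theta_k}{1-\theta_k}H(T_k\mid X)+o(N).\tag{4}$$
Also,
$$NR_k\le I(X;T_k)+o(N)\le NC_k-H(T_k\mid X)+o(N).\tag{5}$$
Add $1-\theta_k$ times (4) to $\theta_k$ times (5). The entropy terms cancel, leaving
$$NR_k\le\theta_kNC_k+(1-\theta_k)I(W_k;V_k)+o(N).$$
Summing with weights $\mu_k$ and applying Lemma 4 bounds $\mu\cdot R$ by the bracket in (2). That bracket is the support function of the set indexed by $\theta$ in $\mathcal R(C)$, which is compact, convex and downward closed. Hence $\mathcal C_\infty(C)\subseteq\mathcal R(C)$.

*Achievability.* Let $F(C)$ be the left side of (2). It is finite, concave and nondecreasing, so it has a supergradient $\pi\ge0$ at $C$. Fix $\eta>0$ and put $\pi'_k=\pi_k+\eta$. For all $C'\ge0$,
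$$F(C)\ge F(C')-\pi'\cdot C'+\pi'\cdot C-\eta\sum_kC_k .$$
Set $\theta_k=\min\{1,\pi'_k/\mu_k\}$, with $\theta_k=1$ if $\mu_k=0$. Then $\pi'_k\ge\mu_k\theta_k$, with equality when $\nu_k>0$. Taking $C'$ from Lemma 2 gives
$$F(C)\ge G_\theta(\nu)+\sum_k\mu_k\theta_kC_k-\eta\Big(1+\sum_kC_k\Big).$$
Letting $\eta\to0$ proves (2). The right side of (2) is at least the support function of $\mathcal R(C)$. Since $\mathcal C_\infty(C)$ is closed, convex and downward closed, it contains $\mathcal R(C)$. ∎

### E. Scaling at High D2D Rates

Take $K=1$, and drop the cluster index. By *Gaussian compress-and-forward* we mean a Gaussian input and descriptions $\hat Y_i=Y_i+\mathcal{CN}(0,D_i)$. Its rate is at most $I(X;\hat Y_1,\dots,\hat Y_n)$, and it requires $\sum_iI(Y_i;\hat Y_i\mid X)\le C$.

**Corollary 1.** *Suppose that $\mathcal H$ spans $\mathbb C^M$, and put $\gamma=P\max_{A\in\mathcal A}(\det A)^{1/M}$. As $C\to\infty$, the dense-limit capacity is*
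$$M\log(e\gamma C/M)+o(1).$$
*Gaussian compress-and-forward achieves at most $M\log(\gamma C/M)+o(1)$, uniformly in $n$.*

Thus it loses at least a factor $e$, or 4.34 dB, in every geometry that spans. The proof is in Appendix E.

## IV. Cooperation with Direct Links

We now give every helper a private message, which it decodes from its own observation and its cluster's transcript. Every user may then be both a destination and a relay, as in [1].

### A. High D2D Rates

**Theorem 2.** *Suppose that a tuple of individual rates is achievable for some $n$, and let $R_k$ be its sum over cluster $k$. Then $R\in\mathcal R(C+R)$. Moreover, the tuple divided by*
$$\kappa=1+\max_kR_k/C_k$$
*is achievable in the dense limit by the strategy of Section III. Finally, $R_k\le M\log(1+C_k)+O(1)$, uniformly in $n$.*

If the $C_k$ grow in proportion to a parameter $t$, the loss is $O((\log t)^2/t)$. Theorem 1 therefore gives the whole capacity region of this network up to a vanishing gap. Asymptotically only the cluster totals matter, so the weakest user can be served as well as the strongest.

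### B. Low D2D Rates

At low rates, direct links have a much larger effect. Take $M=K=1$ and $\mathcal H=\{1\}$, so that all users have SNR $P$. Without cooperation, the sum capacity is $\log(1+P)$. Let $C_{\rm sum}(C)$ be the supremum over $n$ of the sum capacity with D2D rate $C$.

**Theorem 3.** *There is $c>0$, depending only on $P$, such that for all sufficiently small $C$,*
$$c\,C^{2/3}\le C_{\rm sum}(C)-\log(1+P)\le2\,C^{1/2}.$$

Users with favorable noise decode packets meant for others. These packets act as caches, so a single D2D transmission can serve many users. Theorems 2 and 3 are proved in Appendices F and G.

## V. Conclusion

We determined the capacity region of the multiuser MIMO downlink with dense D2D clusters. It is attained by thin dirty-paper layers, each decoded and forwarded by one user with favorable noise.

The result is a fundamental limit rather than a practical design. The pools grow exponentially with the inner block length, and we prove no rate of convergence in $n$. The scheme also relies on helpers overhearing one another. Three problems remain open: clusters without overhearing, the exact region with direct links at moderate D2D rates, and the correct exponent in Theorem 3.

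## Appendix A: Proof of Lemma 1

*Encoding.* We use the construction of [18]. Let $u(1),u(2),\dots$ be i.i.d. with density $f_0$, and let $t_1<t_2<\cdots$ be independent unit-rate Poisson arrival times. Given a positive density $f$, select the index $\ell$ that minimizes $t_\ell f_0(u(\ell))/f(u(\ell))$. Then
$$u(\ell)\sim f,\qquad \mathbb E[\ell\mid u(\ell)]\le1+\frac{f(u(\ell))}{f_0(u(\ell))}.\tag{6}$$
Indeed, the points $(u(i),\,t_if_0(u(i))/f(u(i)))$ form a Poisson process with intensity $f(u)\,du\,dt$. The minimizer therefore has law $f$, and the minimum $E$ is an independent unit exponential. Given both, the other points form a Poisson process with intensity at most $f_0(u)\,du\,dt$ in the original coordinates. So the expected number of earlier arrivals is at most $t_\ell=Ef(u(\ell))/f_0(u(\ell))$.

For each layer $j$ and each message, draw an independent such sequence, called a bin, with $f_0=\mathcal{CN}(0,v_jI_N)$. The encoder processes the layers in order. It selects $u_j$ from the bin of message $m_j$ using $f=\mathcal{CN}(\alpha_js_j,I_N)$, and sets $x_j=u_j-\alpha_js_j$.

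By (6), the $x_j$ are independent $\mathcal{CN}(0,I_N)$ vectors. Their Gram matrix divided by $N$ tends to the identity in probability, so $\|X\|^2\le NP$ with probability tending to one. Also, in probability,
$$\log\frac{f(u_j)}{f_0(u_j)}=N\log v_j-\|x_j\|^2+\frac{\|u_j\|^2}{v_j}=N\log v_j+o(N).$$
By (6) and Markov's inequality, $u_j$ is among the first $L_j=\lceil e^{N(\log v_j+\epsilon)}\rceil$ entries of its bin with probability tending to one.

*The test.* Take $4\epsilon<\min_jr_j$, and define $\rho_j\in(0,1)$ by
$$-\log(1-\rho_j)=\log\big(1+(a_j+\delta_j)^2/\tau_j\big)-\epsilon .$$
A helper in pool $j$ with observation $Y$ searches the first $L_j$ entries of every bin of layer $j$ for a vector $u$ with
$$|\langle Y,u\rangle|^2\ge\rho_j\|Y\|^2\|u\|^2 .\tag{7}$$
It outputs the smallest index of a bin containing one, and erases if there is none.

*Wrong outputs.* Entries of bins other than $m_j$ are isotropic and independent of $Y$. Each satisfies (7) with probability $(1-\rho_j)^{N-1}$. By (3), the probability of any wrong output in pool $j$ is at most
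$$n_j\,\lceil e^{N(r_j-4\epsilon)}\rceil\,L_j\,(1-\rho_j)^{N-1}=O(e^{-N\epsilon}).$$

*Existence of a winner.* Choose $0<\zeta<\min_ja_j$ so small that
$$\frac{(a_j-\zeta+\delta_j)^2}{\tau_j+2\zeta}\ge\frac{\rho_j}{1-\rho_j}\quad\text{for all }j .$$
Put $\hat u=u_j/\|u_j\|$, and write $h^*X=A\hat u+B$ with $B\perp\hat u$. The quantities $|A|^2/N$ and $\|B\|^2/N$ are continuous in $h$ and in the normalized Gram matrix. At $(g_j,I)$ they equal $a_j^2$ and $\tau_j-1$. Hence for small $\eta$, with probability tending to one,
$$|A|\ge\sqrt N(a_j-\zeta),\qquad\|B\|^2\le N(\tau_j-1+\zeta)$$
for all $h$ within $\eta$ of $g_j$.

Condition on a codebook and messages with these properties, and write a helper's noise as $\xi\hat u+Z_\perp$. The vector $u_j$ satisfies (7) if
$$\operatorname{Re}(\xi\bar A/|A|)\ge\sqrt N\delta_j\quad\text{and}\quad\|B+Z_\perp\|^2\le N(\tau_j+2\zeta).$$
These events are independent. The first has probability $e^{-N\delta_j^2-o(N)}$. The second has probability at least $\zeta/(\tau_j+2\zeta)$, by Markov's inequality. The helpers have independent noises, so all $n_j$ of them fail with probability at most $\exp(-e^{N\epsilon-o(N)})$.

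Finally, replace codewords of energy above $NP$ by zero, and fix a codebook whose failure probability is at most the ensemble average. ∎

## Appendix B: Proof of Lemma 2

*The protocol.* We first show that any list of layers with all $r_j>0$ gives $R\in\mathcal C_\infty(C')$, where
$$R_k=\sum_{j:k_j=k}r_j,\qquad C'_k=\sum_{j:k_j=k}(r_j+\delta_j^2).\tag{8}$$
Fix a small $\epsilon$ and a large $N$. For large $n$, the density assumption provides disjoint pools as in Lemma 1. Send $B$ independent blocks.

The helpers of pool $j$ speak in order. Each announces which blocks it wins, which it can determine from the earlier announcements. If helper $i$ wins a block with probability $w_i$, its announcement is an i.i.d. Bernoulli sequence. A fixed-length code sends it with $h_b(w_i)+o(1)$ nats per block and vanishing failure probability as $B\to\infty$, where $h_b$ is the binary entropy. Since $\sum_iw_i\le1$,
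$$\sum_ih_b(w_i)\le\sum_iw_i\log\frac1{w_i}+\sum_iw_i\le\log(n_j+1)+1.\tag{9}$$
Each winner then broadcasts its output. Layer $j$ uses $N(r_j+\delta_j^2-3\epsilon)+O(1)$ nats per block in total, and its message is delivered with arbitrarily small error probability. Outer coding, followed by $\epsilon\to0$, gives (8).

*Thin layers.* Discard the clusters with $\nu_k=0$. If none remain, there is nothing to prove. By (1) and Fact 1, a finite list of beams attains $G_\theta(\nu)$, with noise variance $\theta_k$ in cluster $k$. Delete beams of zero rate, and rotate phases so that each $g^*b>0$. Scale the beams down slightly so that the power is below $P$, losing at most $\eta/2$.

Replace every beam $b$ by $J$ consecutive copies of $b/\sqrt J$. There are now $O(J)$ layers, each with $\beta_j^2=\Theta(1/J)$. For a given layer, write $\theta$ for $\theta_{k_j}$, drop the index $j$, and put
$$q=\theta+p,\qquad\phi=\log(1+\beta^2/q).$$
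Over the copies of one beam, the values $\phi$ telescope to that beam's rate. Hence
$$\sum_j\nu_{k_j}\phi_j\ge G_\theta(\nu)-\eta/2.\tag{10}$$

Choose
$$\alpha=\beta/q,\qquad\delta=(1-\theta)\beta/q .$$
The quantities $p$, $\sigma^2$ and $1/q$ are bounded uniformly in $j$ and $J$. Since $q+1-\theta=1+p$,
$$a+\delta=\frac{\beta(1+p+\sigma^2)}{q}+O(\beta^3),\qquad\tau=1+p+\sigma^2+O(\beta^2),\qquad\log v=\frac{\beta^2\sigma^2}{q^2}+O(\beta^4).$$
Substituting in (3),
$$r=\frac{\beta^2}{q^2}\big[1+p-(1-\theta)^2\big]+O(\beta^4)=\phi+\frac{\theta(1-\theta)\beta^2}{q^2}+O(\beta^4).$$
Thus $r>0$ for large $J$, and
$$r-\theta(r+\delta^2)=(1-\theta)\phi+O(J^{-2}).$$
Multiply by $\mu_{k_j}$ and sum over the layers. By (8) and (10),
$$\sum_k\mu_k(R_k-\theta_kC'_k)\ge G_\theta(\nu)-\eta/2-O(1/J).$$
Taking $J$ large completes the proof. ∎

## Appendix C: Proof of Lemma 3

**Proposition 1.** *Let $\Pi$ be a law on $\mathbb C^N$ with $D:=D(\Pi\|\mathcal{CN}(0,I))<\infty$, and let $0\le\theta<1$. There is a coupling of $\xi\sim\mathcal{CN}(0,\theta I)$ and $Z\sim\Pi$ such that*
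$$\mathbb E\,D\big(P_{Z|\xi}\,\big\|\,\mathcal{CN}(\xi,(1-\theta)I)\big)\le\frac{D}{1-\theta}.$$

*Proof.* Talagrand's inequality [22], in complex normalization, gives a coupling of $Z\sim\Pi$ and $G\sim\mathcal{CN}(0,I)$ with $\mathbb E\|Z-G\|^2\le D$. Set $\xi=\theta G+\sqrt{\theta(1-\theta)}\,G'$, where $G'$ is an independent standard Gaussian vector. Then
$$I(\xi;Z)\le I(\xi;G)=-N\log(1-\theta),$$
$$\mathbb E\|Z-\xi\|^2=(1-\theta)\,\mathbb E\|Z\|^2+\theta\,\mathbb E\|Z-G\|^2 .$$
The divergence in question equals
$$-h(Z)+I(\xi;Z)+N\log(\pi(1-\theta))+\frac{\mathbb E\|Z-\xi\|^2}{1-\theta}.$$
Since $D=-h(Z)+N\log\pi+\mathbb E\|Z\|^2$, this is at most $D+\theta D/(1-\theta)$. ∎

A transcript $t$ fixes the sequence of speakers and restricts each speaker's observation separately. Hence
$$\{T=t\}=\bigcap_i\{Y_i\in A_{i,t}\}$$
for some sets $A_{i,t}$. Put $D_i(x,t)=-\log\mathbb P(Y_i\in A_{i,t}\mid X=x)$. The noises are independent, so
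$$\sum_i\mathbb E\,D_i(X,T)=H(T\mid X).$$
Given $(X,T)=(x,t)$, the noise $Z_i$ is a standard Gaussian conditioned on an event of probability $e^{-D_i(x,t)}$. Its divergence from the standard Gaussian is therefore $D_i(x,t)$.

Let $\theta_i=h_i^*\Sigma h_i\le\theta$ and $\xi_i=h_i^*(V-X)$. Given $(X,T)$, we have $\xi_i\sim\mathcal{CN}(0,\theta_iI)$. For each of the finitely many pairs $(x,t)$ and each $i$, apply Proposition 1 to $\theta_i$ and the conditional law of $Z_i$. Use the resulting kernel to draw $\tilde Z_i$ from $\xi_i$, independently across $i$ given $(X,T,V)$. Set $\tilde Y_i=h_i^*X+\tilde Z_i$.

Each $(X,T,\tilde Y_i)$ then has the required law. In particular $\tilde Y_i\in A_{i,T}$ for all $i$, so running the protocol on $\tilde Y$ returns $T$. The density of $\tilde Y$ given $(X,V)$ is therefore $p(T\mid X)$ times the product of the kernel densities. Compare it with
$$\prod_i\mathcal{CN}\big(h_i^*V,(1-\theta_i)I\big),$$
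which does not depend on $X$. This gives
$$I(X;\tilde Y\mid V)\le-H(T\mid X)+\sum_i\frac{\mathbb E\,D_i(X,T)}{1-\theta_i}\le\frac{\theta}{1-\theta}H(T\mid X).\qquad∎$$

## Appendix D: Proof of Lemma 4

Keep only the clusters with $\nu_k>0$, sorted as in (1). Let $f$ be the concave objective in (1), and let $S$ be a maximizer. The gradient of $f$ with respect to $S_k$ is
$$\Gamma_k=\sum_{l\ge k}(\nu_l-\nu_{l+1})(I+S_1+\dots+S_l)^{-1}\succ0 .$$
Put $\Lambda=\sum_k\operatorname{tr}(\Gamma_kS_k)$. Compare $S$ with the feasible point that gives all the power to one vector $h\in\mathcal H_k$. First-order optimality gives
$$P\,h^*\Gamma_kh/\theta_k\le\Lambda .$$
Hence $\Lambda>0$, and $\Sigma_k=(P/\Lambda)\Gamma_k$ satisfies $h^*\Sigma_kh\le\theta_k$ on $\mathcal H_k$.

By outer coding, the rates $I(W_k;V_k)/N$ are achievable on the broadcast channel with outputs $V_k$. Apply Fact 1 with $H_k=\Sigma_k^{-1/2}$, and write $S'_k=H_k^*Q_kH_k$. The weighted sum of these rates is at most $f(S')$ for some $S'_k\succeq0$ with $\sum_k\operatorname{tr}(\Sigma_kS'_k)\le P$. By concavity,
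$$f(S')\le f(S)+\sum_k\operatorname{tr}\big(\Gamma_k(S'_k-S_k)\big)\le f(S)+\Lambda-\Lambda=G_\theta(\nu).\qquad∎$$

## Appendix E: Proof of Corollary 1

By (2), the capacity is $\inf_\theta[\theta C+(1-\theta)G(\theta)]$, where
$$G(\theta)=\max_{A\in\mathcal A}\log\det(I+PA/\theta)\ge0 .$$
As $\theta\to0$, we have $G(\theta)=M\log(\gamma/\theta)+O(\theta)$. Taking $\theta=M/C$ gives the upper bound.

For the lower bound, if $\theta\ge2M(\log C)/C$, the expression is at least $2M\log C$. For smaller $\theta$, it equals $\theta C+M\log(\gamma/\theta)+o(1)$, uniformly in $\theta$. The first two terms have minimum $M\log(e\gamma C/M)$.

Compress-and-forward with input covariance $Q$ has rate at most $\log\det(I+Q\Gamma)$, where $\Gamma=\sum_ih_ih_i^*/(1+D_i)$. Its constraint gives
$$\sum_i\frac1{1+D_i}\le\sum_i\log\Big(1+\frac1{D_i}\Big)\le C.$$
So $\Gamma\preceq CA$ for some $A\in\mathcal A$, and the eigenvalues of $Q\Gamma$ are $O(C)$. Using $\det Q\le(P/M)^M$,
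$$\det(I+Q\Gamma)\le\det Q\det\Gamma+O(C^{M-1})\le(\gamma C/M)^M+O(C^{M-1}).\qquad∎$$

## Appendix F: Proof of Theorem 2

Let $W_k$ collect all messages of cluster $k$. By Lemma 3, every decoder has the same error probability on $(\tilde Y_i,T_k)$ as on $(Y_i,T_k)$. So all of $W_k$ can be decoded from $\tilde Y$, and (4) still holds. Since $H(T_k\mid X)\le NC_k$,
$$R_k\le\frac1NI(W_k;V_k)+\frac{\theta_kC_k}{1-\theta_k}+o(1).\tag{11}$$
Rearranging,
$$R_k\le\theta_k(C_k+R_k)+\frac{1-\theta_k}{N}I(W_k;V_k)+o(1).$$
When $\theta_k=1$, the bound $R_k\le C_k+R_k$ is trivial. Lemma 4 now gives $R\in\mathcal R(C+R)$, as in Section III-D.

Since $C+R\le\kappa C$ and $\kappa\ge1$, the definition of $\mathcal R$ gives $R/\kappa\in\mathcal R(C)$. Every user in a cluster hears its transcript, so Theorem 1 achieves any split of these totals.

For the last claim, let $\bar h=\max_{h\in\mathcal H_k}\|h\|$. Inequality (11) holds for any $\Sigma_k$ that satisfies the hypothesis of Lemma 3. Take $\theta_k=1/(2+C_k)$ and $\Sigma_k=\theta_kI/\bar h^2$. Then
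$$R_k\le M\log\big(1+P\bar h^2(2+C_k)\big)+1.\qquad∎$$

## Appendix G: Proof of Theorem 3

*Upper bound.* Use (11) with $\Sigma=\theta=1/(1+\sqrt C)$. Then
$$C_{\rm sum}(C)\le\log\big(1+P(1+\sqrt C)\big)+\sqrt C\le\log(1+P)+2\sqrt C .$$

*Inner code.* Use Lemma 1 with a single layer of power $P'<P$, with $\alpha=0$ and a small $\delta>0$. Its rate is $r=\log(1+P')+\Delta$, where
$$\Delta=\log\frac{1+(\sqrt{P'}+\delta)^2}{1+P'}-\delta^2=\frac{2\sqrt{P'}}{1+P'}\,\delta+O(\delta^2).$$
In this case $f=f_0$ in Appendix A, so each codeword is the first entry of its bin.

Any user can decode a block from its own observation and a hash of the message of $N\Delta+O(1)$ nats. To see this, let it list the codewords that satisfy (7) with $-\log(1-\rho)=\log(1+P')-\epsilon$. The true codeword is listed with probability tending to one. The expected number of others is $O(e^{N(\Delta-3\epsilon)})$, so a random hash eliminates them with probability tending to one. Fix a codebook and a hash function for which both this decoder and Lemma 1 have small error probability.

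*Forming teams.* Take $d+1$ pools of $L=\lceil e^{N(\delta^2+\epsilon)}\rceil$ users, each ordered cyclically. For each user, and each choice of starting points in the other $d$ pools, send $B$ blocks that carry independent messages for that user. We call this user the owner of those blocks.

For each block, scan each of the other pools from its starting point. The winner is the first user that does not erase, or the starting user if all erase. By (9), announcing the winners costs $dN(\delta^2+\epsilon)+O(d)$ nats per block as $B\to\infty$.

A *team* consists of one user from each pool. The users are statistically identical, so the law of the winners' offsets from their starting points does not depend on the owner or the starting points. Summing over starting points, the expected number of blocks owned by a given team member and won by the other $d$ members is exactly $B$.

By the law of large numbers, with probability tending to one, every team can form $\lfloor(1-\epsilon)B\rfloor$ batches. A batch contains one block owned by each member and won by the others. Discard the remaining blocks.

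*Delivery.* In each batch, split every hash into $d$ equal parts, and assign one part to each winner of that block. Each member broadcasts the XOR of the $d$ parts assigned to it.

A listener is a winner of every block in the batch except its own. It can therefore cancel all other terms of each XOR and recover its own hash. The cost is $N\Delta/d+O(1)$ nats per block.

An incorrect winner spoils at most the $d+1$ blocks of one batch. For fixed $d$, the expected fraction of blocks in error is thus at most $\epsilon+o(1)$ as $B$ and then $N$ grow. Apply outer coding, and let $\epsilon\to0$ and $P'\to P$. The sum rate $\log(1+P)+\Delta$ is then achievable in the dense limit at any D2D rate greater than
$$d\delta^2+\Delta/d .$$
With $d=\lceil\delta^{-1/2}\rceil$, this is $O(\delta^{3/2})$, while $\Delta=\Theta(\delta)$. Choosing $\delta$ to be a sufficiently small constant times $C^{2/3}$ proves the lower bound. ∎
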